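\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\fh}{\widehat f_n}
\newcommand{\Fh}{\widehat F_n}
\newcommand{\uh}{\widehat u_n}
\newcommand{\kh}{\widehat k}
\newcommand{\rh}{\widehat r}
\newcommand{\nb}{\bar n}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}
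\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Inference for the mode in several dimensions:\\ failure and repair of the Wilks phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doss and Wellner showed that the log-concave likelihood ratio statistic for the mode of a univariate density is asymptotically pivotal, and they raised the problem of extending the method to $\R^d$. We show that four is a critical dimension. Assume, as they do, a continuous and nonsingular Hessian at the mode. For $d\le3$, a critical value depending only on $d$ and the level gives asymptotically valid confidence regions of optimal diameter. For $d\ge4$, no sequence of critical values does so, and no normalization of the statistic is pivotal. For $d\ge5$, critical values of order $n^{(d-4)/(2d)}$ are necessary and sufficient for validity, and the regions are then too large by a power of $n$. We also construct a statistic, with no smoothing parameter to choose, whose null limit is $\chi^2_d$ in every dimension. It needs neither log-concavity nor knowledge of the flatness of the peak, and it gives asymptotically exact regions that shrink at the optimal rate.

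\medskip\noindent
\emph{AMS subject classifications.} Primary 62G07; secondary 62G10, 62G15, 62G20.

\noindent
\emph{Keywords.} Mode, likelihood ratio, pivot, log-concave, convex order, homogenization.
\end{abstract}

\section{Introduction and overview: the mode in $\R^d$}

Let $\mathcal P$ be the class of upper semicontinuous log-concave densities on $\R^d$, and let $\mathcal P_m$ consist of those that attain their maximum at $m$. For i.i.d.\ observations $X_1,\dots,X_n$ with empirical measure $\Pn$, the likelihood ratio statistic for the mode and its confidence regions are
\[
\Lambda_n(m)=2n\Big\{\sup_{g\in\mathcal P}\Pn\log g-\sup_{g\in\mathcal P_m}\Pn\log g\Big\},\qquad
J_n(c)=\{m:\Lambda_n(m)\le c\}.
\]

\begin{assumption}\label{A1}
The density $f=e^{-u}\in\mathcal P$ has a mode $m(f)$ near which $u$ is twice continuously differentiable, and $D^2u(m(f))$ is positive definite.
\end{assumption}

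We write $\F$ for the class of such densities. For $d=1$, Doss and Wellner \cite{DW} proved that $\Lambda_n(m(f))$ has the same limit law for all $f\in\F$. This instance of the Wilks phenomenon gives confidence intervals for the mode without a bandwidth. Among the questions in their last section are the following.
\begin{description}
\item[(a)] Does the method extend beyond $d=1$?
\item[(b)] Can one calibrate a test when the flatness of the peak is unknown?
\item[(c)] Can log-concavity be weakened to unimodality?
\end{description}
Our first theorem answers (a) in the negative for every $d\ge4$.

To state it, take $f_0=e^{-u_0}\in\F$, a closed ball $B$ centred at $m(f_0)$, and $\eta>0$, such that $u_0$ is $C^2$ with $D^2u_0\ge2\eta I$ on a neighbourhood of $B$. Let
\[
\K=\{k\in C^2(\R^d):\ k=0\text{ off }B,\ \sup\|D^2k\|<\eta\},
\]
an open subset of a Banach space. For $k\in\K$ the density $f_k\propto f_0e^{-k}$ is in $\F$, and its mode is interior to $B$. We say that a property holds \emph{generically} if, for every choice of $f_0$, $B$ and $\eta$, it holds for $f_k$ for all $k$ in a dense $G_\delta$ subset of $\K$. In particular, some arbitrarily $C^2$-small perturbation of the standard normal density then has the property.

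\begin{theorem}\label{T1}
Let $d\ge4$ and let $c_n\ge0$ be any sequence. At least one of the following holds.
\begin{description}
\item[(U)] Generically, $\liminf_nP_f\big(m(f)\in J_n(c_n)\big)=0$.
\item[(O)] For some $f\in\F$ and some $r_n$ with $n^{1/(d+4)}r_n\to\infty$,
\[
\limsup_nP_f\big(B(m(f),r_n)\subset J_n(c_n)\big)=1 .
\]
\end{description}
If $c_n$ is bounded, then {\rm(U)} holds. If $d\ge5$, then {\rm(U)} holds if and only if
\[
\liminf_n\ c_n\,n^{-(d-4)/(2d)}=0;
\]
otherwise, for every $f\in\F$ there is $r>0$ with $P_f\big(B(m(f),rn^{-1/(2d)})\subset J_n(c_n)\big)\to1$.
\end{theorem}

The minimax rate for locating a nondegenerate mode is $n^{-1/(d+4)}$; see \cite{Ts,AQZ}. So the regions either undercover completely or are of the wrong size. Neither alternative is compatible with a limiting coverage strictly between $0$ and $1$, which gives the following.

\begin{corollary}
If $d\ge4$, there are no constants $b_n$ and $s_n>0$ for which $(\Lambda_n(m(f))-b_n)/s_n$ converges to the same nondegenerate law under every $f\in\F$.
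\end{corollary}

The restriction on the dimension is sharp.

\begin{theorem}\label{T2}
Let $d\le3$. For each $\alpha\in(0,1)$ there is $c_{d,\alpha}<\infty$ such that
\[
\liminf_nP_f\big(m(f)\in J_n(c_{d,\alpha})\big)\ge1-\alpha\qquad\text{for all }f\in\F .
\]
Moreover, $\diam J_n(c)=O_p(n^{-1/(d+4)})$ for every $f\in\F$ and every fixed $c$.
\end{theorem}

Our second goal is a statistic that does what $\Lambda_n$ cannot. Let $N_n(m,r)$ be the number of observations in the ball $B(m,r)$, and put
\begin{equation}\label{khat}
G_n(m,r)=1-\frac{N_n(m,2r)}{2^dN_n(m,r)},\qquad
\kh(m)=\Big\lceil\max_{r:\,N_n(m,r)\ge1}\Big\{\frac1{N_n(m,r)}+G_n(m,r)^2\Big\}^{-1}\Big\rceil .
\end{equation}
Thus $G_n$ is the relative fall in average density when the radius is doubled. Define
\[
T_n(m)=\frac d{\kh(m)}\,\Big|\sum\frac{X_i-m}{|X_i-m|}\Big|^2 ,
\]
where the sum is over the $\kh(m)$ observations nearest to $m$. (Ties are broken by index, and $0/0=0$.) Let $\varrho_n$ be the smallest radius of a ball that contains at least $\sqrt n$ observations. The proposed region is
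\[
C_{n,\alpha}=\big\{m:\ T_n(m)\le\chi^2_{d,1-\alpha},\ \ N_n(m,\varrho_n)\ge\sqrt n\,(1-1/\log n)\big\}.
\]
The second condition only removes points far from the mode.

\begin{assumption}\label{A2}
The density $f$ is nonincreasing along each ray from $m_0$, and $f(m_0)<\infty$. With $d\theta$ the uniform distribution on the unit sphere, put
\[
\omega(r)=f(m_0)-\int f(m_0+r\theta)\,d\theta,\qquad b(r)=\int\theta f(m_0+r\theta)\,d\theta .
\]
Then $\omega$ is regularly varying at $0$ with some index $\beta>0$, and $b(r)=o(\omega(r))$ as $r\to0$.
\end{assumption}

\begin{theorem}\label{T3}
Let $d\ge1$ and let Assumption~\ref{A2} hold.
\begin{enumerate}
\item[A.] $T_n(m_0)\to_d\chi^2_d$ and $P_f(m_0\in C_{n,\alpha})\to1-\alpha$.
\item[B.] Suppose also that $f(m_0+x)=f(m_0)-g(x)+o(|x|^\beta)$, where $g$ is even, convex, positive off the origin and homogeneous of degree $\beta\ge1$, and that $f$ is $C^2$ with $\|D^2f(m_0+x)\|=O(|x|^{\beta-2})$ for small $x\ne0$. Then $\diam C_{n,\alpha}=O_p(n^{-1/(d+2\beta)})$.
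\end{enumerate}
\end{theorem}

The rate in Part B is the minimax rate for peaks of order $\beta$ \cite{Ts,AQZ}. Theorem~\ref{T3} therefore answers (a), (b) and (c) together, with a statistic other than $\Lambda_n$.

\begin{example}
Both parts apply, with $\beta=2$, to every $f\in\F$ and to the multivariate $t$ densities. They apply to $f\propto\exp(-|x|^\beta)$ for every $\beta\ge1$, and to the classes of flat modes in \cite[Section 6.2.1]{DW}. Part A also covers $\beta<1$ and anisotropic peaks such as $f\propto\exp(-x_1^2-x_2^4)$. The critical value is the same in all these cases.
\end{example}

Here is the idea behind Theorem~\ref{T1}. For $d\ge4$ the maximum likelihood estimator gains most of its likelihood by fitting noise at very small scales, and it needs curvature to do so. By affine invariance, the gain available to a convex function $U$ per unit volume is proportional to $(\det D^2U)^{1/d}$. This gain is strictly concave in the trace-free part of $D^2U$, so it acts as a roughness penalty. The penalty stops the estimator from following features of $f$ below a scale $h_n\gg n^{-1/(d+4)}$, although the data resolve those features. Section~\ref{S3} gives the rigorous version.

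For $d=1$, likelihood ratio inference under shape constraints goes back to \cite{BW}. The limit law of the estimated mode is in \cite{BRW}, and a second pivotal method is in \cite{DHS}. For $d\ge2$ we know of no earlier result on $\Lambda_n$. Entropy calculations have long suggested that $d=4$ is special \cite{Br,BM}, and convex least squares is known to be suboptimal for $d\ge5$ \cite{KGGS}. The log-concave estimator, however, stays globally rate optimal up to logarithms \cite{KDR}. Existing regions for multivariate modes either need a bandwidth \cite{DCKW,GPVW} or are conservative \cite{Ec,PK}. The ingredients of $T_n$ are classical: Rayleigh's statistic \cite{MJ} and a balancing rule in the spirit of Lepskii \cite{Le}. What matters is that \eqref{khat} uses only distances, while the test uses only directions.

The work closest in method to Section~\ref{S3} is the preprint \cite{Risk}. It studies the risk of convex least squares at a strongly convex function by a multiscale comparison of local fits with different curvatures; we use no result from it. We borrow several ideas from elsewhere. The link between martingale couplings and matrix-valued measures is developed in \cite{BB}. Subadditive cell problems and iteration over scales are standard in homogenization and in random matching \cite{AS,GT}. Affine invariance identifies a homogenized limit in \cite{CaS}. Our argument for $d=4$ plays a law of large numbers against a central limit theorem, as is done for planar matchings in \cite{HPPS}.

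Sections~\ref{S2} and~\ref{S3} describe the estimator near the mode. Section~\ref{S4} proves Theorems~\ref{T1} and~\ref{T2}. Section~\ref{S5}, which is independent of these, proves Theorem~\ref{T3}. Section~\ref{S6} lists what remains open. Technical proofs are in the appendices.

\subsection{Notation and terminology}

$B(m,r)$ is a closed ball, $B_R$ is the open ball of radius $R$ about $0$, and $q(y)=|y|^2/2$. For matrices, $A:A'=\tr(A^{T}A')$. Let $\M$ be a countable dense subset, containing $I$, of the positive definite matrices of determinant one. For positive semidefinite $A$,
\begin{equation}\label{amgm}
\inf_{M\in\M}M:A=\inf_{M\in\M}M^{-1}:A=d(\det A)^{1/d}.
\end{equation}
A \emph{matrix measure} is a locally finite measure with values in the positive semidefinite matrices. We write its Lebesgue decomposition as $\Sigma=\sigma\,dy+\Sigma^s$. A \emph{cutoff for $B_R$} is a function $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$, $\chi=1$ on $B_R$, and $R|\nabla\chi|+R^2\|D^2\chi\|\le C$. We put
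\[
\tau(w,R)=R^{-2}\|w\|_{L^\infty(B_{3R})}+R^{-1}\|\nabla w\|_{L^\infty(B_{3R})} .
\]
Constants $c,C>0$ depend only on $d$, except in Section~\ref{S5} and Lemma~\ref{LB4}, or when a cell (defined below) is fixed. Statements involving $n$ are for $n$ large. Probability measures are completed, so that suprema over $m$ are measurable.

\section{Local rates}\label{S2}

Fix $f=e^{-u}\in\F$. Since $\Lambda_n$ is affine invariant, we may assume that $m(f)=0$ and $D^2u(0)=I$. Put $\nb=nf(0)$. We work at a scale $h=h_n\to0$, chosen in Lemma~\ref{L21}, and write
\[
a_n=\nb h^{d+4}.
\]
We allow a perturbation at this scale. Fix $\psi\in C_c^\infty(\R^d)$ with $\|D^2\psi\|\le1/4$, possibly $\psi=0$, and let the sample of size $n$ have density
\[
f_n(x)=e^{-u_n(x)}\propto f(x)\exp\{-h^2\psi(x/h)\}.
\]
Then $f_n/f\to1$ uniformly. The rescaled noise is the signed measure
\[
\xi_n(g)=\frac{h^2}{a_n}\Big\{n\int g(x/h)f_n(x)\,dx-\sum_{i=1}^ng(X_i/h)\Big\}.
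\]
A \emph{cell} is a pair $(Q,M)$ in which $M\in\M$ and $Q$ is the image under $M^{-1/2}$ of an open axis-parallel cube with rational vertices. For a signed measure $\xi$ and a bounded open convex set $Q$, let
\[
S(\xi;Q,M)=\sup\{\xi(v):\ v\in C_c^\infty(Q),\ D^2v\ge-M\}.
\]
This is the gain from fitting noise inside $Q$ when curvature $M$ is available.

\begin{lemma}\label{L21}
There are an infinite set $\NN$ of sample sizes and scales $h_n\to0$, depending only on $d$ and $f(0)$, such that the following hold along $\NN$.
\begin{enumerate}
\item[(i)] $ES(\xi_n;(-R,R)^d,I)\le CR^{d+3/2}$ for all $R\ge1$.
\item[(ii)] If $d\ge4$, then $S(\xi_n;Q,M)\to_pd|Q|$ for every cell.
\item[(iii)] If $d\ge4$, then $a_n\to\infty$.
\end{enumerate}
If $d\le3$, then $\NN=\mathbb N$ and $h=\nb^{-1/(d+4)}$, so $a_n=1$. If $d\ge5$, then $\NN=\mathbb N$ and $h$ is a constant multiple of $\nb^{-1/(2d)}$, so $a_n\asymp n^{(d-4)/(2d)}$.
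\end{lemma}

Until the end of Section~\ref{S4}, and in Appendix~\ref{AppA}, limits in $n$ are taken along $\NN$.

For $n>d$ the maximum likelihood estimator $\fh=e^{-\uh}$ exists almost surely. The function $\uh$ is piecewise affine on the convex hull of the data and is $+\infty$ elsewhere \cite{CSS}. Let $\Fh$ be the law with density $\fh$. The log-concave projection is continuous from the Wasserstein-$1$ distance to $L^1$, and to locally uniform convergence in the interior of the support \cite[Theorem 2.15]{DSS}. Weak convergence of log-concave densities to a density implies convergence of moments \cite[Proposition 2]{CS}. By the weak law of large numbers, therefore,
\begin{equation}\label{cons}
\sup_{B_{r_0}}|\uh-u_n|\to_p0,\qquad(\Pn-\Fh)(|x|^2)\to_p0,
\end{equation}
for small $r_0>0$. We fix $r_0$ so small that $I/2\le D^2u_n\le2I$ on $B_{r_0}$, and that, with probability tending to one,
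\begin{equation}\label{comp}
f(0)/2\le f_n,\ \fh\le2f(0)\quad\text{on }B_{r_0}.
\end{equation}

The function $\uh$ minimizes $\Pn v+\int e^{-v}$ over convex $v$. Perturbing it gives $(\Pn-\Fh)g\ge0$ for convex $g$, and $(\Pn-\Fh)\uh=0$. By Strassen's theorem \cite{St} there is, for each fixed sample, a pair $(Y_0,Y_1)$ with
\[
Y_0\sim\Fh,\qquad Y_1\sim\Pn,\qquad \mathbf E(Y_1\mid Y_0)=Y_0 .
\]
Here $\mathbf E$ is expectation over the pair. The variable $\uh(Y_1)-\uh(Y_0)-\nabla\uh(Y_0)\cdot(Y_1-Y_0)$ is nonnegative and has mean zero. Hence $\uh$ is almost surely affine along the segment $Y_t=(1-t)Y_0+tY_1$, $0\le t\le1$. Define a matrix measure $\Sigma_n$ by
\[
\int A:d\Sigma_n=\frac n{a_n}\,\mathbf E\int_0^1(1-t)\,(Y_1-Y_0)^TA(Y_t/h)(Y_1-Y_0)\,dt .
\]
With the constant $\bar u_n=u_n(0)-h^2\psi(0)$, put
\[
U_n(y)=\frac{\uh(hy)-\bar u_n}{h^2},\qquad U_n^0(y)=\frac{u_n(hy)-\bar u_n}{h^2},\qquad w_n=U_n-U_n^0 .
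\]
Then $U_n^0\to q+\psi$ locally uniformly. By the mean value theorem, $(f_n-\fh)(hy)=f(0)h^2\pi_n(y)w_n(y)$, where $\pi_n\in[1/2,2]$ on $B_{r_0/h}$ under \eqref{comp}. Also $\pi_n\to1$ uniformly on any bounded set on which $w_n$ stays bounded.

Let $p_n$ be a Borel selection of the subdifferential of $U_n$. Apply Taylor's formula along $t\mapsto Y_t$ to $h^2g(\cdot/h)$ and to $h^2(\chi U_n)(\cdot/h)$. The first order terms have mean zero, and $U_n$ contributes no second derivative. Under \eqref{comp} we obtain, for $g,\chi\in C_c^2(B_{r_0/h})$,
\begin{align}
\int D^2g:d\Sigma_n&=\int\pi_nw_ng\,dy-\xi_n(g),\label{E1}\\
\int(2\nabla\chi\otimes p_n+U_nD^2\chi):d\Sigma_n&=\int\pi_nw_n\chi U_n\,dy-\xi_n(\chi U_n).\label{E2}
\end{align}
All our local information comes from these two identities.

\begin{proposition}\label{P22}
There are random variables $Z_n\ge1$ with $EZ_n\le C$, and events $\Omega_n$ with probability tending to one, such that on $\Omega_n$ we have \eqref{comp} and
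\[
\int_{B_R}w_n^2\,dy+\tr\Sigma_n(B_R)\le CZ_nR^{d+2}\qquad\text{for }C\sqrt{Z_n}\le R\le h^{-1/3}.
\]
\end{proposition}

Lemma~\ref{L21} and Proposition~\ref{P22} are proved in Appendix~\ref{AppA}.

\section{Local limits in dimension four and higher}\label{S3}

The Hessian of a convex function $U$ on $\R^d$ is a matrix measure. Write $D^2U=A\,\Delta U$, where $\tr A=1$, and define the measure
\[
\an_U=|A-I/d|^2\,\Delta U .
\]
It records how far the Hessian is from a multiple of the identity.

\begin{proposition}\label{P31}
Let $d\ge4$, and let $A_n$ be events with $\limsup P(A_n)>0$. There are an outcome and a subsequence along which $A_n\cap\Omega_n$ occurs, $U_n\to U$ locally uniformly, and $\Sigma_n\to\Sigma$ vaguely. The measure $\nu=\tr\Sigma-d\,dy$ is nonnegative, and
\begin{equation}\label{energy}
\int(U-q)^2\,dy+c\,\an_U(\R^d)+\nu(\R^d)\le\int\psi^2\,dy .
\end{equation}
\end{proposition}

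The proof is in Appendix~\ref{A4}. The left side of \eqref{energy} involves second derivatives of $U$, while the right side involves no derivative of $\psi$. So the estimator cannot follow a narrow bump.

\begin{corollary}\label{C32}
Let $d\ge4$, $\psi_1\in C_c^\infty(\R^d)$ with $\|D^2\psi_1\|\le1/4$, and $\eps>0$. There is $\rho>0$ such that, for $\psi=\rho^2\psi_1(\cdot/\rho)$,
\[
P\Big(\sup_{B_\rho}|U_n-q|>\eps\rho^2\Big)\to0 .
\]
\end{corollary}

\begin{proof}
Suppose not. Then Proposition~\ref{P31} gives $\rho_j\to0$ and limits $U^{(j)}$ such that the functions $V_j=\rho_j^{-2}(U^{(j)}-q)(\rho_j\,\cdot)$ satisfy $\sup_{B_1}|V_j|\ge\eps$. Rescaling \eqref{energy} gives
\[
\int V_j^2\le\int\psi_1^2,\qquad\an_{q+V_j}(\R^d)\le C\rho_j^4\int\psi_1^2 .
\]
Since $q+V_j$ is convex, a subsequence of $V_j$ converges locally uniformly to some $V\in L^2(\R^d)$. The measures $\Delta(q+V_j)$ are locally bounded. By the Cauchy--Schwarz inequality, the trace-free part of $D^2V_j$ tends to zero in total variation on compact sets. Hence $D^2V=(\Delta V/d)I$. Taking the divergence shows that $\Delta V$ is constant, so $V$ is a polynomial. Being square integrable, $V=0$, a contradiction.
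\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S4}

We first convert information about $U_n$ and $\Sigma_n$ into bounds on the likelihood ratio.

\begin{lemma}\label{L41}
Suppose that \eqref{comp} holds, $4Rh\le r_0$, and $\sup_{B_{4R}}|U_n-q|\le R^2/64$. Then
\begin{align}
\Lambda_n(m)&\ge c\,a_nR^{d+4}&&\text{for all }|m|\ge Rh,\label{low}\\
\Lambda_n(m)&\le Ca_n\{\tr\Sigma_n(B_{3R})+R^{d+4}\}&&\text{for all }|m|\le Rh.\label{up}
\end{align}
\end{lemma}

\begin{proof}
Let $g\in\mathcal P_m$ be positive at the data. Since $(\Pn-\Fh)\uh=0$, Jensen's inequality for $(Y_0,Y_1)$ gives
\[
\Pn\log(\fh/g)\ge\int\fh\log(\fh/g)\ge\int(\fh^{1/2}-g^{1/2})^2 .
\]
Suppose $|m|\ge Rh$, and put $t=Rh/(2|m|)\le1/2$. For $y\in B_{R/8}$ let $y'=(1-t)y+tm/h$. Then $g(hy')\ge g(hy)$, because $hy'$ lies between $hy$ and a mode of $g$. On the other hand $3R/8\le|y'|\le5R/8$, so $U_n(y')-U_n(y)\ge R^2/32$. Hence
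\[
|\fh^{1/2}-g^{1/2}|(hy)+|\fh^{1/2}-g^{1/2}|(hy')\ge\fh^{1/2}(hy)-\fh^{1/2}(hy')\ge cf(0)^{1/2}h^2R^2 .
\]
Square and integrate over $y$. The map $y\mapsto y'$ has Jacobian at least $2^{-d}$, and \eqref{low} follows.

For \eqref{up} we flatten the top of $\fh$. Let $\Theta$ be the convex function with $\Theta''=R^{-2}1_{[R^2,2R^2]}$ and $\Theta(s)=s$ for $s\ge2R^2$. It is constant on $(-\infty,R^2]$. Put $\varphi=h^2(\Theta(U_n)-U_n)(\cdot/h)$. Then $\uh+\varphi$ is convex and is minimal throughout $B(0,Rh)$. By convexity, $\{U_n\le2R^2\}\subset B_{3R}$ and $|p_n|\le CR$ on $B_{3R}$. So $0\le\varphi\le2h^2R^2$, and $\varphi$ vanishes off $B_{3Rh}$. Using the density proportional to $\fh e^{-\varphi}$, we get for $|m|\le Rh$
\[
\tfrac12\Lambda_n(m)\le n\Pn\varphi+n\log\int\fh e^{-\varphi}\le n(\Pn-\Fh)\varphi+\frac n2\int\fh\varphi^2 .
\]
The last term is at most $Ca_nR^{d+4}$. Since $\uh$ is affine along $Y_t$, the second derivative of $t\mapsto\varphi(Y_t)$ is $\Theta''(U_n)\{p_n\cdot(Y_1-Y_0)\}^2$, evaluated at $Y_t/h$. This is at most $C|Y_1-Y_0|^21_{B_{3R}}(Y_t/h)$. Taylor's formula gives $n(\Pn-\Fh)\varphi\le Ca_n\tr\Sigma_n(B_{3R})$.
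\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Take $\psi=0$ and recall that $a_n=1$. Fix $z\ge1$ and let $R=K\sqrt z$, where $K=K(d)$ is large. On $\Omega_n\cap\{Z_n\le z\}$, Proposition~\ref{P22} gives $\int_{B_{16R}}w_n^2\le CK^{-2}R^{d+4}$. By Lemma~\ref{LB1} and the convergence $U_n^0\to q$, the hypothesis of Lemma~\ref{L41} holds. Thus, with probability at least $1-C/z-o(1)$,
\[
\Lambda_n(0)\le CR^{d+4},\qquad\inf_{|m|\ge Rh}\Lambda_n(m)\ge cR^{d+4}.
\]
The constants do not depend on $f$. Both claims follow by taking $z$ large.\qed

\subsection{Proof of Theorem~\ref{T1}}

We distinguish two cases, according to whether
\begin{equation}\label{star}
\liminf_{n\in\NN(f)}\ c_n/a_n(f)=0\qquad\text{for every }f\in\F .
\end{equation}
We show that \eqref{star} implies (U), and that any $f$ violating it satisfies (O) with $r_n$ a multiple of $h_n$. All assertions then follow from Lemma~\ref{L21}. Indeed, bounded sequences satisfy \eqref{star}. For $d\ge5$, the condition $\liminf c_n/a_n(f)=0$ does not depend on $f$, and it is the condition stated in the theorem.

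\emph{Suppose that $f$ violates \eqref{star}.} Take $\psi=0$. Every limit in Proposition~\ref{P31} then has $U=q$ and $\tr\Sigma=d\,dy$. So by \eqref{up} there is $C_1$ such that, for each $R\in(0,1]$,
\[
P_f\Big(\sup_{|m|\le Rh}\Lambda_n(m)>C_1a_nR^d\Big)\to0;
\]
otherwise the proposition, applied to these events, would give a contradiction. For $R$ small we have $C_1a_nR^d\le c_n$ eventually, so $B(0,Rh)\subset J_n(c_n)$ with probability tending to one. Finally $\nb^{1/(d+4)}h=a_n^{1/(d+4)}\to\infty$. This is (O).

\emph{Suppose that \eqref{star} holds.} Fix $f_0$, $B$ and $\eta$. Let $O_j$ be the set of $k\in\K$ such that
\[
P_{f_k}\big(m(f_k)\in J_n(c_n)\big)<1/j\quad\text{for some }n\ge j .
\]
By Baire's theorem it is enough to show that each $O_j$ has dense interior.

Take $k\in\K$ and apply Section~\ref{S2} to $f=f_k$, in the coordinates that normalize it. Choose $\psi_1\in C_c^\infty$ with $0<|\nabla\psi_1(0)|\le1$ and with $\sup\|D^2\psi_1\|$ as small as we please. Put $b=|\nabla\psi_1(0)|/4$, take $\rho$ from Corollary~\ref{C32} with $\eps=b^2/64$, and let $R=b\rho$.

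For large $n$, the perturbed density $f_n$ equals $f_{k_n}$ for some $k_n\in\K$. The distance from $k_n$ to $k$ is a fixed multiple of $\sup\|D^2\psi_1\|$ at most. Since $\nabla u_n(0)=\rho h\nabla\psi_1(0)$ and $D^2u_n\le2I$ on $B_{r_0}$, the true mode has moved:
\[
|m(f_n)|\ge2Rh .
\]
The estimator has not moved with it. By Corollary~\ref{C32} and \eqref{low}, with probability tending to one, $\Lambda_n(m)\ge ca_nR^{d+4}$ for all $|m|\ge Rh$. By \eqref{star} we can fix $n\ge j$ with
\[
P_{f_n}\big(J_n(c_n)\subset B_{Rh}\big)>1-1/j .
\]
The mode of $f_{k'}$ depends continuously on $k'\in\K$, and so does $f_{k'}$ in total variation. As $n$ is now fixed, every $k'$ close enough to $k_n$ belongs to $O_j$.\qed

\begin{remark}
Let $\widehat m_n$ be a mode of $\fh$, so that $\Lambda_n(\widehat m_n)=0$. By Theorem~\ref{T2}, $\widehat m_n-m(f)=O_p(n^{-1/(d+4)})$ for $d\le3$. For $d\ge5$, Proposition~\ref{P31} with $\psi=0$ gives $\widehat m_n-m(f)=o_p(n^{-1/(2d)})$. The category argument shows that this cannot be improved: for any $\eps_n\to0$, generically $\limsup_nP_f(|\widehat m_n-m(f)|>\eps_nn^{-1/(2d)})=1$.
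\end{remark}

\section{Proof of Theorem~\ref{T3}}\label{S5}

Take $m_0=0$; constants may now depend on $f$. Let $\rh(m)$ be the distance from $m$ to its $\kh(m)$th nearest observation. Let $G(m,r)$ be the population version of $G_n(m,r)$. We call the quantity maximized in \eqref{khat} the \emph{criterion}. It is at most $\min\{N_n(m,r),G_n(m,r)^{-2}\}$.

\subsection{Large radii and the screening condition}

The function $\omega$ is nondecreasing, and $\omega(2r)>\omega(r)$ for small $r$. Hence $G(0,r)>0$ for all $r>0$. Also $G$ is continuous, and it tends to $1-2^{-d}$ as $r\to\infty$, uniformly for bounded $m$. By the Glivenko--Cantelli theorem for balls, for each $r_0>0$ there are $c,t_0>0$ such that, with probability tending to one,
\begin{equation}\label{macro}
G_n(m,r)\ge c\qquad\text{for all }|m|\le t_0,\ r\ge r_0 .
\end{equation}

By the relative deviation inequality of Vapnik and Chervonenkis, with probability tending to one,
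\[
|N_n(m,r)-nP_f(B(m,r))|\le C\{(nr^d\log n)^{1/2}+\log n\}\quad\text{for all }m,r .
\]
Define $r_\pm$ by $nf(0)|B_{r_\pm}|=\sqrt n\,\{1\pm1/(3\log n)\}$. Since $\omega(r_+)$ is polynomially small in $n$, the last display gives $r_-<\varrho_n\le r_+$ and $N_n(0,r_-)\ge\sqrt n(1-1/\log n)$. So $0$ passes the screen with probability tending to one. In Part B we have $\sup_{|x|\ge t_0/2}f(x)<f(0)$ for each $t_0>0$. So all $m$ with $|m|>t_0$ fail the screen, with probability tending to one.

\subsection{Proof of Part A}

Choose $\delta=\delta_n\to0$ with $n\delta^d\omega(\delta)^2\to1$, and put $K=n\delta^d\to\infty$. By regular variation, $G(0,r)\asymp\omega(r)$ for $r\le r_0$, if $r_0$ is small. By Lemma~\ref{LB4} with $\kappa<1/2$, uniformly in $\delta\le r\le r_0$,
\[
N_n(0,r)\asymp nr^d,\qquad G_n(0,r)-G(0,r)=O_p(K^{-1/2}).
\]
Evaluating the criterion at $r=\delta$ gives $1/\kh(0)=O_p(1/K)$, so $\kh(0)\to_p\infty$.

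If $L$ is large, then with probability close to one $G_n(0,r)\ge K^{-1/2}$ for all $r\ge L\delta$; here we use \eqref{macro} and $\omega(L\delta)\sim L^\beta K^{-1/2}$. For such $r$ the criterion is at most $K\le N_n(0,L\delta)$. For smaller $r$ it is trivially at most $N_n(0,L\delta)$. Hence $\kh(0)=O_p(K)$ and $\rh(0)=O_p(\delta)$.

Now condition on the distances $|X_i|$. This fixes $\kh(0)$ and the set of selected observations. The directions $X_i/|X_i|$ are conditionally independent, and at distance $r$ the direction has density $f(r\theta)/\{f(0)-\omega(r)\}$. This law is within $O(\omega(r))$ of the uniform law in total variation, and its mean is $O(|b(r)|)$. So the covariances of the selected directions tend uniformly to $I/d$. The sum of their means, divided by $\kh(0)^{1/2}$, is at most
\[
C\,\kh(0)^{1/2}\sup_{r\le\rh(0)}|b(r)|=o_p\big(K^{1/2}\omega(\delta)\big)=o_p(1).
\]
The central limit theorem for bounded independent vectors gives $T_n(0)\to_d\chi_d^2$.\qed

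\subsection{Proof of Part B}

Write $t=|m|$. We first claim that for each $L$ there are $c,t_0>0$ with
\begin{equation}\label{signal}
\Big|\int_{B(m,r)}\frac{x-m}{|x-m|}f(x)\,dx\Big|\ge c\,r^{d+1}t^{\beta-1}\qquad\text{for }0<t\le t_0,\ 0<r\le Lt .
\end{equation}
The integral is the gradient at $m$ of $f*(r-|\cdot|)_+$. Consider a sequence with $t\to0$, $m/t\to e$ and $r/t\to\lambda\in[0,L]$. The functions $t^{-\beta}\{f(0)-f(t\,\cdot)\}$ converge to $g$ locally uniformly, and by the Hessian bound they converge in $C^1$ away from $0$. So the integral divided by $r^{d+1}t^{\beta-1}$ converges to a nonzero multiple of $\nabla(g*K_\lambda)(e)$. Here $K_\lambda$ is the probability density proportional to $(\lambda-|\cdot|)_+$, and $K_0$ is the point mass at $0$. The function $g*K_\lambda$ is even and convex. If its gradient vanished at $e$, it would be constant on $[-e,e]$. Then $g$ would be affine on $[-e,e]$, contradicting $g(\pm e)>g(0)$. This proves \eqref{signal}.

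Let $\delta=n^{-1/(d+2\beta)}$ and $s=t/\delta$. Apply Lemma~\ref{LB4} with $\kappa=1/40$, and work on the event that $Z_n'\le z$ and \eqref{macro} holds. It is enough to show that $T_n(m)>\chi^2_{d,1-\alpha}$ whenever $s\ge s_0(z)$ and $t\le t_0$.

\emph{The window is not too large.} If $L$ is large and $r_0$ is small, then $G(m,r)\ge cr^\beta$ for $Lt\le r\le r_0$. In this range $|G_n-G|\le Czr^\beta(r/\delta)^{\kappa-\beta-d/2}$, which is at most $cr^\beta/2$ once $s_0$ is large. Together with \eqref{macro}, this bounds the criterion by $Ct^{-2\beta}$ for all $r\ge Lt$. Since $nt^{d+2\beta}=s^{d+2\beta}$ is large, $Ct^{-2\beta}\le N_n(m,Lt)$. Hence $\rh(m)\le Lt$.

\emph{The window is not too small.} Put $\ell=s^{(d+2\beta)/(d+4)}$ and $r_1=t/\ell$. Then
\[
nr_1^{d+4}t^{2\beta-4}=1,\qquad nr_1^d\ge\ell^4,\qquad s\le\ell^2 .
\]
For $t/\ell^2\le r\le Lt$ with $nr^d\ge1$, the bound in Lemma~\ref{LB4} is therefore at most $\ell^{1/10}(nr^d)^{1/2}$, once $s_0$ is large. The Hessian bound gives $|G(m,r_1)|\le Cr_1^2t^{\beta-2}=C(nr_1^d)^{-1/2}$. Evaluating the criterion at $r_1$ yields $\kh(m)\ge cnr_1^d\ell^{-1/5}$. For $r_2=r_1\ell^{-1/(4d)}$ we have $N_n(m,r_2)\le Cnr_1^d\ell^{-1/4}<\kh(m)$. Hence $\rh(m)>r_2$.

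\emph{Conclusion.} Almost surely no sphere contains more than $d+1$ observations. So the sum defining $T_n(m)$ differs by at most $d+1$ from the sum over $B(m,\rh(m))$. Also $\kh(m)\le Cn\rh(m)^d$. By \eqref{signal} and Lemma~\ref{LB4},
\[
T_n(m)^{1/2}\ge c\,n^{1/2}r_2^{(d+2)/2}t^{\beta-1}-C\ell^{1/10}\ge c\,\ell^{5/8}-C\ell^{1/10},
\]
and the right side tends to infinity with $s$.\qed

\section{Further problems}\label{S6}

\subsection{Dimensions two to four}
For $d=2,3$, Theorem~\ref{T2} gives a universal critical value, but we have not proved that $\Lambda_n(m(f))$ converges in law. For $d=4$ we show that bounded critical values fail, but we do not identify the rate at which they must grow.

\subsection{Smoother densities}
Theorem~\ref{T1} concerns the class $\F$, which is the $d$-dimensional form of the hypothesis in \cite{DW}. It shows that bad densities accumulate at every member of $\F$. It does not say that coverage fails at a given very smooth density, such as the normal. For $d\ge5$ we expect $\Lambda_n(m(f))\to_p0$ at such densities. It would be interesting to find the smoothness at which the behaviour changes.

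\subsection{The region $C_{n,\alpha}$}
Its coverage is exact pointwise in $f$; locally uniform exactness cannot be expected \cite{Pf}. The region is equivariant under similarities but not under all affine maps, and it need not be connected. We have not studied its behaviour in small samples.

\appendix

\section{Proofs}\label{AppA}

\subsection{Proof of Lemma~\ref{L21}(i) and (ii)}

Let $v$ be admissible in the definition of $S(\xi;Q,M)$. Along any line, $v'$ plus a linear function is nondecreasing, and $v'$ vanishes outside $Q$. Hence
\begin{equation}\label{adm}
|\nabla v|\le\|M\|\diam Q,\qquad|v|\le\|M\|(\diam Q)^2 .
\end{equation}
Also $S$ is sublinear in $\xi$ and superadditive over disjoint sets $Q$. Suppose that $\xi$ is an intensity measure minus the corresponding Poisson process. By Jensen's inequality, $ES(\xi;Q,M)$ does not decrease when the intensity is increased.

Let $\Pi_\lambda$ be a Poisson process with constant intensity $\lambda$, and put
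\[
s(\lambda)=ES(\lambda\,dx-\Pi_\lambda;(0,1)^d,I),\qquad\gamma(\lambda)=\lambda^{2/d-1}s(\lambda).
\]
The process $\Pi_\lambda$ is invariant under volume-preserving affine maps. By this and scaling, every cell, and every dilate of a cell, satisfies
\begin{equation}\label{scal}
ES(\lambda\,dx-\Pi_\lambda;Q,M)=\lambda^{1-2/d}|Q|\,\gamma(\lambda|Q|).
\end{equation}
The function $s$ is nondecreasing. It is positive, since the cube is empty with positive probability. Superadditivity gives $\gamma(k^d\lambda)\ge\gamma(\lambda)$ for integers $k\ge1$. Combining this with the monotonicity of $s$ we get, for $d\ge4$,
\begin{equation}\label{sand}
\gamma(\lambda)\ge\{1-(\lambda'/\lambda)^{1/d}\}^{d-2}\gamma(\lambda')\qquad\text{for }\lambda\ge\lambda' .
\end{equation}
The functions $v+q$ are convex, uniformly bounded and uniformly Lipschitz on the cube. So their $\eps$-entropy in the supremum norm is at most $C\eps^{-d/2}$ \cite{Br}. Dudley's truncated entropy bound, applied given the number of points, yields for $\lambda\ge1$
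\[
s(\lambda)\le C\lambda^{1/2}\ \ (d\le3),\qquad\gamma(\lambda)\le C\log(e\lambda)\ \ (d=4),\qquad\gamma(\lambda)\le C\ \ (d\ge5).
\]

\emph{Choice of scale.} Put $\Gamma_n(R)=\nb^{-2/d}h^{-4}\gamma(\nb h^dR^d)$. We choose $\NN$ and $h$ so that
\begin{equation}\label{Gam}
a_n\ge c,\qquad\Gamma_n(R)\le CR^{3/2}\ \ (R\ge1),\qquad\text{and, if }d\ge4,\quad\Gamma_n(R)\to d\ \ (R>0).
\end{equation}
For $d\le3$, the choice $h=\nb^{-1/(d+4)}$ gives $\Gamma_n(R)\le CR^{2-d/2}$. For $d\ge5$, \eqref{sand} shows that $\gamma(\lambda)$ converges to $\gamma_\infty=\sup\gamma\in(0,\infty)$, and we take $h^4=\nb^{-2/d}\gamma_\infty/d$.

For $d=4$, the numbers $\gamma_j=\gamma(16^j)$ are nondecreasing and $O(1+j)$. Let $i_k$ maximize $\log\gamma_i-i/k^2$ over $i\ge k$, and put $j_k=i_k+k$. Then
\[
e^{-1/k}\le\gamma_{j_k+l}/\gamma_{j_k}\le e^{(k+l)/k^2}\qquad\text{for all }l\ge-k .
\]
By \eqref{sand}, $\gamma(\lambda_k)/\gamma_{j_k}\to1$ whenever $\lambda_k/16^{j_k}$ has a limit in $(0,\infty)$. By the monotonicity of $s$, $\gamma(K16^{j_k})\le CK^{1/4}\gamma_{j_k}$ for $K\ge1$ and $k\ge2$. Take
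\[
n_k=\lceil(4\cdot16^{j_k}/\gamma_{j_k})^2/f(0)\rceil,\qquad h^4=\nb^{-1/2}\gamma_{j_k}/4,
\]
and let $\NN$ be an increasing subsequence of $(n_k)$. Then $\nb h^4\sim16^{j_k}$ and $a_n=\gamma_{j_k}^2/16$, and \eqref{Gam} holds.

\emph{Proof of (i).} Let $Q=(-Rh,Rh)^d$, and let $P$ be the law with density $f_n$. Then
\[
a_nES(\xi_n;(-R,R)^d,I)=E\sup_v\sum_{i\le n}\{Pv-v(X_i)\},
\]
where $v$ is admissible for $(Q,I)$. By Jensen's inequality the right side is nondecreasing in the number of summands. So it is at most twice its value when $n$ is replaced by an independent Poisson variable with mean $n$, whose median is $n$. This is at most
\[
2ES(nf_n\,dx-\Pi;Q,I)+2\sqrt n\sup_v|Pv|,
\]
where $\Pi$ is Poisson with intensity $nf_n\le2\nb$. The first term is at most $Ca_nR^{d+3/2}$ by \eqref{scal} and \eqref{Gam}. By \eqref{adm}, the second is at most $C(Rh)^2\{nP(Q)\}^{1/2}\le CR^{2+d/2}a_n^{1/2}$. This proves (i).

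\emph{Proof of (ii).} The sample points in $hQ$ can be coupled with $\Pi$, with failure probability at most $P(hQ)\to0$. So we may use $\Pi$. Its intensity on $hQ$ eventually lies between $(1-\eps)\nb$ and $(1+\eps)\nb$. Hence $ES(\xi_n;Q,M)\to d|Q|$ by \eqref{scal} and \eqref{Gam}.

Split $Q$ into $k^d$ congruent cells $Q_j$. The difference $S(\xi_n;Q,M)-\sum_jS(\xi_n;Q_j,M)$ is nonnegative, and its mean tends to zero. By \eqref{adm}, adding a point changes $S(\xi_n;Q_j,M)$ by at most $Ch^2/(k^2a_n)$. The Poisson--Poincar\'e inequality \cite[Theorem 18.7]{LP} and independence bound the variance of the sum by $Ck^{-4}/a_n$. Therefore $\limsup_nE\big|S(\xi_n;Q,M)-d|Q|\big|\le Ck^{-2}$ for every $k$.\qed

\subsection{Duality, and proof of Lemma~\ref{L21}(iii)}

Call a deterministic sequence of finite signed measures $\xi_n$ \emph{regular} if $S(\xi_n;Q,M)\to d|Q|$ for all cells. There are countably many cells. So for $d\ge4$, every subsequence of our random $\xi_n$ has a further subsequence that is almost surely regular.

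\begin{lemma}\label{LA1}
Let $\xi_n$ be regular.
\begin{enumerate}
\item[(a)] Let matrix measures $\Sigma_n$ converge vaguely to $\sigma\,dy+\Sigma^s$ on an open set $O$. Suppose that $\int D^2g:d\Sigma_n=\int\zeta_ng\,dy-\xi_n(g)$ for each $g\in C_c^\infty(O)$, where the functions $\zeta_n$ are locally uniformly bounded. Then $\det\sigma\ge1$ almost everywhere on $O$.
\item[(b)] Let convex functions $U_n$ converge locally uniformly on $\R^d$ to $U$. Then for $0\le\chi\in C_c^\infty$ and $M\in\M$,
\[
\limsup_n\xi_n(\chi U_n)\le\int\chi\,M^{-1}:dD^2U .
\]
In particular $\xi_n(\chi)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\Sigma$ for the limit. Let $(Q,M)$ be a cell with $\bar Q\subset O$, and let $v$ be admissible. By the identity and \eqref{adm},
\[
\xi_n(v)\le M:\Sigma_n(Q)+\|M\||Q|(\diam Q)^2\sup_Q|\zeta_n| .
\]
Take the supremum over $v$ and let $n\to\infty$. This gives $M:\Sigma(\bar Q)\ge(d-o(1))|Q|$ as $Q$ shrinks to a point. By Lebesgue differentiation, $M:\sigma\ge d$ almost everywhere, for all $M\in\M$. Now use \eqref{amgm}.

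(b) Take a cell $(Q,M)$ with $\supp\chi\subset Q$, and put $S_n=S(\xi_n;Q,M)$. On the space of continuous symmetric matrix fields on $\bar Q$, consider the sublinear functional
\[
A\mapsto S_n\min\{t\ge0:A+tM\ge0\text{ on }\bar Q\}.
\]
It dominates the linear functional $D^2g\mapsto\xi_n(g)$, $g\in C_c^\infty(Q)$. The Hahn--Banach and Riesz theorems give a matrix measure $\Sigma_n^*$ on $\bar Q$ with
\[
\xi_n(g)=-\int D^2g:d\Sigma_n^*\quad(g\in C_c^\infty(Q)),\qquad M:\Sigma_n^*(\bar Q)\le S_n .
\]
Any weak limit $\Sigma^*$ has $M:\Sigma^*(\bar Q)\le d|Q|$. By (a), its density satisfies $\det\sigma^*\ge1$, so $M:\sigma^*\ge d$. Thus there is no singular part, and equality holds in the arithmetic--geometric mean inequality. This forces $\sigma^*=M^{-1}$. So $\Sigma_n^*\to M^{-1}dy$ weakly.

After mollifying $U_n$ slightly, we may assume that it is smooth. Since $D^2U_n\ge0$,
\[
\xi_n(\chi U_n)\le-\int(2\nabla\chi\otimes\nabla U_n+U_nD^2\chi):d\Sigma_n^* .
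\]
By Lemma~\ref{LB2}, the right side converges to
\[
-\int(2\nabla\chi\otimes\nabla U+UD^2\chi):M^{-1}\,dy=\int\chi M^{-1}:dD^2U .
\]
For the last claim take $U_n=\pm1$.
\end{proof}

Now let $d\ge4$ and fix $0\le\chi\in C_c^\infty$, $\chi\ne0$. By Lemma~\ref{LA1}(b), $\xi_n(\chi)\to_p0$. On the other hand $\nb h^d=a_n/h^4\to\infty$, so Lindeberg's theorem gives $a_n^{1/2}\xi_n(\chi)\to_dN(0,\int\chi^2)$. Hence $a_n\to\infty$, which is Lemma~\ref{L21}(iii).\qed

\subsection{Proof of Proposition~\ref{P22}}

Assume \eqref{comp}. Let $4Rh\le r_0$ and let $\chi$ be a cutoff for $B_R$. Subtract \eqref{E1} with $g=\chi U_n^0$ from \eqref{E2}:
\[
\int\pi_n\chi w_n^2+\int\chi D^2U_n^0:d\Sigma_n=\xi_n(\chi w_n)+\int\{2\nabla\chi\otimes(p_n-\nabla U_n^0)+w_nD^2\chi\}:d\Sigma_n .
\]
Write $\tau=\tau(w_n,R)$ and $S_R=S(\xi_n;(-2R,2R)^d,I)$. Since $D^2w_n\ge-2I$, we have $D^2(\chi w_n)\ge-(2+C\tau)I$. By mollification, $\xi_n(\chi w_n)\le(2+C\tau)S_R$. The last integral above is at most $C\tau\tr\Sigma_n(B_{2R})$. So the quantity
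\[
e(R)=R^{-d-4}\Big\{\int_{B_R}w_n^2+\tr\Sigma_n(B_R)\Big\}
\]
satisfies $e(R)\le C(1+\tau)R^{-d-4}S_R+C\tau\,e(4R)$. By Lemma~\ref{LB1} there are $\eta_0,C_1>0$, depending only on $d$, such that
\begin{equation}\label{step}
e(4R)\le\eta_0\quad\Longrightarrow\quad e(R)\le C_1R^{-d-4}S_R+e(4R)/32 .
\end{equation}
Put $Z_n=1+\sum_{j\ge0}4^{-j(d+2)}S_{4^j}$. Then $EZ_n\le C$ by Lemma~\ref{L21}(i).

Let $J$ be the largest integer with $4^Jh\le r_0$. We have
\[
\int_{B_{4^J}}w_n^2\le h^{-d-4}\int_{B_{r_0}}(\uh-u_n)^2,\qquad\tr\Sigma_n(\R^d)=\frac{(\Pn-\Fh)(|x|^2)}{2f(0)h^{d+4}} .
\]
By \eqref{cons} there are events $\Omega_n$, with probability tending to one, on which \eqref{comp} holds and $e(4^J)\le\eta_0/2$. On $\Omega_n$, downward induction with \eqref{step} gives
\[
e(4^j)\le2C_1Z_n16^{-j}+32^{j-J}\eta_0/2
\]
for all $0\le j\le J$ such that $2C_1Z_n16^{-j}\le\eta_0/2$. If $4^j\le4h^{-1/3}$ and $n$ is large, then $32^{j-J}\le16^{-j}$. This proves the claim for $R=4^j$, and other values of $R$ follow by monotonicity.\qed

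\subsection{Proof of Proposition~\ref{P31}}\label{A4}

\emph{Step 1: passing to the limit.} Realize all the samples on one probability space. Choose $z$ and a subsequence along which $P(A_n\cap\Omega_n\cap\{Z_n\le z\})$ is bounded away from zero and $\xi_n$ is almost surely regular. With positive probability these events occur infinitely often. Fix such an outcome, with $\xi_n$ regular, and keep only the corresponding $n$.

By Proposition~\ref{P22} and convexity, along a further subsequence $U_n\to U$ locally uniformly and $\Sigma_n\to\Sigma=\sigma\,dy+\Sigma^s$ vaguely. With $W=U-q$ we have $w_n\to W-\psi$ and
\begin{equation}\label{growth}
\int_{B_R}W^2+\tr\Sigma(B_R)=O(R^{d+2})\qquad(R\to\infty).
\end{equation}
By Lemma~\ref{LB1}, $\tau(R):=\tau(W,R)\to0$.

\emph{Step 2: two nonnegative measures.} By \eqref{E1} and Lemma~\ref{LA1}(a), $\det\sigma\ge1$. If $\lambda_i$ are the eigenvalues of $\sigma$, then
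\[
\tr\sigma-d\ge\sum_i(\lambda_i-1-\log\lambda_i)\ge c\sum_i\min\{|\lambda_i-1|,|\lambda_i-1|^2\}.
\]
So $\nu=(\tr\sigma-d)\,dy+\tr\Sigma^s$ is nonnegative, and
\begin{equation}\label{sig}
|\sigma-I|\le C\{(\tr\sigma-d)+(\tr\sigma-d)^{1/2}\}.
\end{equation}

By \eqref{E2}, the functionals $\chi\mapsto\xi_n(\chi U_n)$ are locally uniformly bounded in the $C^2$ norm. So along a further subsequence they converge to a distribution, which we write as $\Delta U-\mu$. By Lemma~\ref{LA1}(b), $\mu\ge(I-M^{-1}):D^2U$ for every $M\in\M$. Taking $M=I$ shows that $\mu$ is a nonnegative measure. Writing $D^2U=A\,\Delta U$ and using \eqref{amgm}, we get $\mu\ge\{1-d(\det A)^{1/d}\}\Delta U$.

Let $\lambda_+$ and $\lambda_-$ be the extreme eigenvalues of $A$. Replace both by their geometric mean and apply the arithmetic--geometric mean inequality. This gives
\[
1-d(\det A)^{1/d}\ge(\lambda_+^{1/2}-\lambda_-^{1/2})^2\ge c|A-I/d|^2 .
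\]
Hence $\mu\ge c\,\an_U$.

\emph{Step 3: an energy inequality.} Let $\chi$ be a cutoff for $B_R$, where $\supp\psi\subset B_R$. Let $X_n(\chi)$ and $A_\chi$ be as in Lemma~\ref{LB2}. Subtract \eqref{E1} with $g=\chi q$ from \eqref{E2}:
\[
X_n(\chi)=\int\chi\,d\tr\Sigma_n+\int\pi_nw_n\chi(U_n-q)-\xi_n(\chi U_n)+\xi_n(\chi q).
\]
The last term tends to zero by Lemma~\ref{LA1}(b). Integration by parts gives $\int\chi\,d\Delta U=d\int\chi-\int A_\chi:I\,dy$. In the limit, therefore,
\[
\int\chi(W-\psi)W+\int\chi\,d(\mu+\nu)=\lim_nX_n(\chi)-\int A_\chi:I\,dy .
\]
Put
\[
\E(R)=\int_{B_R}W^2+(\mu+\nu)(B_R),\qquad t=\frac{|\nabla W|}R+\frac{|W|}{R^2},\qquad b=\|\psi\|_{L^2}\|W\|_{L^2(\supp\psi)} .
\]
By Lemma~\ref{LB2}, and then by \eqref{sig} and the Cauchy--Schwarz inequality,
\begin{align}
\E(R)&\le b+C\int_{B_{2R}}t\,|\sigma-I|\,dy+C\tau(R)\tr\Sigma^s(B_{2R})\notag\\
&\le b+C\tau(R)\nu(B_{2R})+C\Big(\int_{B_{2R}}t^2\Big)^{1/2}\nu(B_{2R})^{1/2}.\label{cacc}
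\end{align}

\emph{Step 4: removing the boundary terms.} Since $t\le\tau(R)$ on $B_{2R}$, \eqref{growth} and \eqref{cacc} give $\E(R)=O(R^{d+2})$. By Lemma~\ref{LB3} and $\mu\ge c\,\an_U$,
\[
\int_{B_{2R}}t^2\le CR^{-2}\{1+R\tau(R)\}\,\E(3R).
\]
So for each $\eps>0$ we have $\E(R)\le b+\eps\,\E(3R)$ for all large $R$. If $\eps<3^{-d-2}$, iterating gives $\E(R)\le b/(1-\eps)$. Hence $\E(\infty)\le b\le\|\psi\|_{L^2}\,\E(\infty)^{1/2}$, and \eqref{energy} follows.\qed

\section{Lemmas}

\begin{lemma}\label{LB1}
For each $\eps>0$ there is $\eta>0$ with the following property. If $w+|y|^2$ is convex on $B_{4R}$ and $\int_{B_{4R}}w^2\le\eta R^{d+4}$, then $\tau(w,R)\le\eps$.
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Convex functions that are bounded in $L^2(B_4)$ are locally uniformly bounded and equi-Lipschitz. So if $w_j\to0$ in $L^2(B_4)$, then $w_j+|y|^2\to|y|^2$ locally uniformly. The limit is smooth, so the subgradients also converge locally uniformly \cite[Theorem 24.5]{Ro}.
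\end{proof}

\begin{lemma}\label{LB2}
Let convex functions $U_n$ converge locally uniformly to $U=q+W$, and let $p_n$ be Borel selections of their subdifferentials. Let matrix measures $\Sigma_n$ converge vaguely to $\sigma\,dy+\Sigma^s$. For $O$ bounded and open and $\chi\in C_c^\infty(O)$, put
\[
X_n(\chi)=\int\{2\nabla\chi\otimes(p_n-y)+(U_n-q)D^2\chi\}:d\Sigma_n,\qquad A_\chi=2\nabla\chi\otimes\nabla W+WD^2\chi .
\]
Then
\[
\limsup_n\Big|X_n(\chi)-\int A_\chi:\sigma\,dy\Big|\le C\big\{\|\nabla\chi\|_\infty\|\nabla W\|_{L^\infty(O)}+\|D^2\chi\|_\infty\|W\|_{L^\infty(O)}\big\}\tr\Sigma^s(O).
\]
\end{lemma}

\begin{proof}
Write $\Sigma$ for the limit measure. The term containing $D^2\chi$ converges to $\int WD^2\chi:d\Sigma$. For the other term, let $\zeta$ be a mollification of $\nabla W$ with $|\zeta|\le\|\nabla W\|_{L^\infty(O)}$ on $\supp\chi$. Then $\int\nabla\chi\otimes\zeta:d\Sigma_n\to\int\nabla\chi\otimes\zeta:d\Sigma$. If $y_n\to y$, every cluster point of $p_n(y_n)$ lies in $\partial U(y)$. By Skorokhod's representation and Fatou's lemma,
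\[
\limsup_n\int|\nabla\chi|\,|p_n-y-\zeta|\,d\tr\Sigma_n\le\int|\nabla\chi|\max_{p\in\partial U(y)}|p-y-\zeta(y)|\,d\tr\Sigma .
\]
The maximum is at most $2\|\nabla W\|_{L^\infty(O)}$ on $\supp\chi$, and it equals $|\nabla W-\zeta|$ almost everywhere. As the mollification parameter tends to zero, $\zeta\to\nabla W$ almost everywhere. By dominated convergence, only the contributions of $\Sigma^s$ remain.
\end{proof}

\begin{lemma}\label{LB3}
Let $d\ge3$, let $U=q+W$ be convex on $\R^d$, and let $R\ge2$. With $L=\|\nabla W\|_{L^\infty(B_{3R})}$,
\[
\int_{B_{2R}}|\nabla W|^2\le C\int_{B_{3R}}W^2+C(1+L)\,\an_U(B_{3R}).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the Newtonian kernel multiplied by a smooth function that is supported in $B_1$ and equals one near $0$. Then $\Delta\Phi=\delta_0-\phi$ with $\phi\in C_c^\infty(B_1)$, and $|\nabla\Phi(z)|\le C|z|^{1-d}$. The trace-free Hessian $T=(A-I/d)\Delta U$ has divergence $(1-1/d)\nabla\Delta W$. Hence
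\[
\partial_iW=(\partial_i\phi)*W+\frac d{d-1}\sum_j(\partial_j\Phi)*T_{ij} .
\]
The first term is controlled in $L^2$ by $W$. By the Cauchy--Schwarz inequality, the square of the second term at $y\in B_{2R}$ is at most
\[
C\int_{B(y,1)}|y-z|^{1/2-d}\,d\an_U(z)\ \int_{B(y,1)}|y-z|^{3/2-d}\,d\Delta U(z).
\]
Testing $\Delta U=d+\Delta W$ against a cutoff gives $\Delta U(B(y,r))\le C(1+L)r^{d-1}$ for $r\le1$. Summing over dyadic shells, the second factor is at most $C(1+L)$. Now integrate the first factor over $y$.
\end{proof}

\begin{lemma}\label{LB4}
Let the observations have a bounded density $f$, and let $\delta=\delta_n>0$ and $\kappa>0$. There are random variables $Z_n'=O_p(1)$ such that
\[
\Big|\sum_{X_i\in B(m,r)}g(X_i)-n\int_{B(m,r)}gf\Big|\le Z_n'\max\Big\{\frac{|m|}\delta,\frac r\delta,\frac\delta r\Big\}^\kappa(nr^d)^{1/2}
\]
for all $m$ and $r$ with $nr^d\ge1$, where $g$ is either $1$ or a coordinate of $(x-m)/|x-m|$.
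\end{lemma}

\begin{proof}
The pairs $(m,r)$ for which the maximum lies in $[2^j,2^{j+1})$ are covered by at most $C(j+1)4^{jd}$ blocks. In each block, $r$ ranges over an interval $[r',2r']$ and $m$ over a cube of side $r'$. The functions $g1_{B(m,r)}$ form a VC-subgraph class, since their subgraphs are defined by finitely many polynomial inequalities of bounded degree. On a block they have as envelope the indicator of a ball of radius $Cr'$. By \cite[Theorem 2.14.1]{VW} and the binomial moment bound, the supremum over a block of the left side divided by $(nr^d)^{1/2}$ has $p$th moment at most $C_p$, for every $p\ge2$. Choose $p$ with $\kappa p>2d$. The smallest admissible $Z_n'$ then satisfies $E(Z_n')^p\le C_p\sum_j(j+1)4^{jd}2^{-j\kappa p}<\infty$.
\end{proof}

\end{document}
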